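\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{conj}[theo]{Conjecture}

\def\qed{\hfill \rule{4pt}{7pt}}
\def\pf{\noindent {\it Proof. }}

\begin{document}

\title{Subdivisions of $K_5$ and separations with an apex side}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a 5-connected nonplanar graph with a nontrivial 5-separation, one side of which becomes planar when a vertex $a$ of the cut is deleted. In their work on the Kelmans-Seymour conjecture, He, Wang and Yu showed that $G$ has a subdivision of $K_5$ in which $a$ is not a branch vertex, unless $G-a$ contains $K_4^-$ or $G$ has a special 5-separation. We prove that such a subdivision always exists. We obtain the same conclusion when $G-a$ is planar, and we remove both exceptions from their theorem on 5-cuts containing a triangle.
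\end{abstract}

\section{Introduction}

We write $TK$ for a subdivision of a graph $K$. The {\it branch} vertices of a $TK_5$ are its five vertices of degree 4. Kelmans and Seymour conjectured independently that every 5-connected nonplanar graph contains a $TK_5$. Ma and Yu \cite{MY10,MY13} settled the case of graphs containing $K_4^-$, the graph $K_4$ with one edge removed. Kawarabayashi, Ma and Yu \cite{KMY15} settled the case of graphs containing $K_{2,3}$. The full conjecture was proved by He, Wang and Yu \cite{HWY1,HWY2,HWY3,HWY4}.

Their proof contracts a connected subgraph to a vertex $a$. A $TK_5$ in which $a$ is not a branch vertex always survives when the contraction is undone, so it is important to know when such a $TK_5$ exists. The Kelmans-Seymour theorem itself does not answer this question.

A {\it $k$-separation} of $G$ is a pair $(G_1,G_2)$ of edge-disjoint subgraphs that have union $G$ and exactly $k$ common vertices. For a graph $J$ and $B\subseteq V(J)$, the pair $(J,B)$ is {\it planar} if $J$ can be drawn without crossings in a closed disc with $B$ on the boundary. The main theorem of \cite{HWY1} concerns a 5-connected nonplanar graph $G$ with a 5-separation $(G_1,G_2)$ such that both sides have at least seven vertices and $(G_2-a,V(G_1\cap G_2)-\{a\})$ is planar for some $a\in V(G_1\cap G_2)$. It has three possible outcomes:
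\begin{itemize}
\item [$(i)$] some $TK_5$ in $G$ does not have $a$ as a branch vertex;
\item [$(ii)$] there is a $K_4^-$ in $G-a$;
\item [$(iii)$] one side of some 5-separation of $G$ is a certain graph on nine vertices (the one in Lemma~\ref{square} below).
\end{itemize}
The version used in \cite{HWY3,HWY4} replaces $(iii)$ by the existence of a $K_4^-$ in which $a$ has degree 2. In the exceptional cases one still gets a $TK_5$ from \cite{MY13}, but $a$ may be one of its branch vertices. We show that no exception is needed, and we allow $G_1$ to have six vertices.

\begin{theo}\label{main}
Let $G$ be a $5$-connected nonplanar graph, let $(G_1,G_2)$ be a $5$-separation of $G$ with $|V(G_1)|\ge 6$ and $|V(G_2)|\ge 7$, and let $a\in V(G_1\cap G_2)$. If $(G_2-a,V(G_1\cap G_2)-\{a\})$ is planar, then $G$ has a $TK_5$ in which $a$ is not a branch vertex.
\end{theo}

Our second result concerns apex graphs. The Kelmans-Seymour conjecture for these graphs was deduced from the theorem of Ma and Yu in \cite{AH12,AK10,KMY15}. When $G-a$ is planar, Proposition 4.2 of \cite{HWY1} gives the same three outcomes as above. Again the first always holds.

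\begin{theo}\label{apex}
If $G$ is $5$-connected and nonplanar and $G-a$ is planar, then $G$ has a $TK_5$ in which $a$ is not a branch vertex.
\end{theo}

Here every $TK_5$ must pass through $a$, so the conclusion cannot be strengthened to avoid $a$ altogether.

Outcomes $(ii)$ and $(iii)$ also appear in Theorem 1.2 of \cite{HWY1}, which treats 5-cuts containing a triangle. The next result removes them. It also keeps only four edges at $a$, where that theorem keeps five.

\begin{theo}\label{triangle}
Let $(G_1,G_2)$ be a $5$-separation of a $5$-connected graph $G$ with $|V(G_1)|,|V(G_2)|\ge 7$, and let $A=V(G_1\cap G_2)$. Suppose that $G[A]$ contains a triangle $aa_1a_2a$. Then one of the following holds.
\begin{itemize}
\item [$(i)$] $G$ has a $TK_5$ in which $a$ is not a branch vertex.
\item [$(ii)$] Whenever $u_1,u_2\in N_G(a)-\{a_1,a_2\}$ are distinct and not both in $A$, the graph $G-\{av: v\notin\{a_1,a_2,u_1,u_2\}\}$ contains a $TK_5$.
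\end{itemize}
\end{theo}

These results suggest that no hypothesis on separations is needed at all.

\begin{conj}\label{conj}
For every vertex $a$ of a $5$-connected nonplanar graph $G$, there is a $TK_5$ in $G$ in which $a$ is not a branch vertex.
\end{conj}

We have not been able to prove or disprove this. It contains the Kelmans-Seymour theorem. When $a$ is adjacent to all other vertices, it is the theorem of Robinson and Farr \cite{RF17} that every 4-connected graph contains a subdivision of $K_5$ minus an edge.

Our proofs use neither the Kelmans-Seymour theorem nor the theorem of Ma and Yu. They do use two established ways of building a $TK_5$: a wheel with two crossing paths \cite{MY10}, and a wheel centred at a neighbour of $a$ with three paths leaving its rim \cite{AK10,KMY15}. The choice of a minimal planar side and the use of discharging also follow \cite{AK10,KMY15,HWY1}. The new work lies in carrying this out in the presence of $K_4^-$, and in handling the two smallest sides, where no wheel is available.

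The two small sides are treated in Section 2. Section 3 contains a lemma on wheels in plane graphs. Theorems~\ref{main}, \ref{apex} and \ref{triangle} are proved in Sections 4, 5 and 6, respectively.

We close the introduction with some terminology. Graphs are finite and simple. For $Y\subseteq V(J)$, let $N_J(Y)$ be the set of vertices outside $Y$ with a neighbour in $Y$. A {\it $k$-cut} is a set of $k$ vertices whose deletion disconnects the graph. For $v\notin B$, a {\it $k$-fan from $v$ to $B$} consists of $k$ paths from $v$ to $B$ that pairwise meet only in $v$ and have no internal vertex in $B$. Their vertices in $B$ are the {\it ends} of the fan. We call $J$ {\it $(4,B)$-connected} if $|N_J(Y)|\ge 4$ for every nonempty $Y\subseteq V(J)-B$. In that case Menger's theorem gives a 4-fan from $v$ to $B'$ whenever $B\subseteq B'$ and $v\notin B'$. If $X\subseteq V(J)$ is cyclically ordered, a {\it cross} on $X$ is a pair of disjoint paths with no internal vertex in $X$, whose four ends lie in $X$ and alternate in the cyclic order.

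Throughout, $G$ is a 5-connected graph and $a\in V(G)$. We put
$$H=G-a,\qquad N=N_G(a),$$
and call a $TK_5$ in $G$ {\it good} if $a$ is not one of its branch vertices. Note that $H$ is 4-connected, and that every vertex of degree 4 in $H$ belongs to $N$. If $A$ is a 5-cut of $G$ and $F$ is a component of $G-A$, then every vertex of $F$ has a 5-fan to $A$ inside $G[V(F)\cup A]$.

\section{Bulls and small sides}

We begin with two known results. The first is due to Perfect \cite{Pe68}.

\begin{lem}\label{perfect}
Let $k\le n$. If a graph has a $k$-fan and an $n$-fan from $v$ to $B$, then it has an $n$-fan from $v$ to $B$ whose ends include the ends of the $k$-fan.
\end{lem}

The second follows from (2.3) and (2.4) of Robertson and Seymour \cite{RS90}. For $|X|=4$ it is the two paths theorem \cite{Se80}.

\begin{lem}\label{cross}
Let $X$ be a cyclically ordered set of at least four vertices of a $(4,X)$-connected graph $J$. If $J$ has no cross on $X$, then $J$ can be drawn without crossings in a closed disc with $X$ on the boundary in the given order.
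\end{lem}

Let $s$ be a vertex and let $B$ be a set of four other vertices. A {\it bull} with {\it tip} $s$ and {\it feet} $B$ consists of a cycle $C$ through $s$ that avoids $B$, two distinct vertices $y,z$ of $C-s$ (the {\it centres}), and two disjoint 2-fans to $B$, one from $y$ and one from $z$, that meet $C$ only in $y$ and $z$. The ends of the two fans partition $B$ into two pairs. This partition is the {\it pairing} of the bull.

If two pairings of $B$ differ, then each pair of one meets each pair of the other in exactly one vertex. This gives the following observation.
\begin{itemize}
\item [$(*)$] If two bulls with tip $s$ and feet $B$ have different pairings and meet only in $B\cup\{s\}$, then their union is a $TK_5$ whose branch vertices are $s$ and the four centres.
\end{itemize}

The next lemma is close to the characterization of rooted topological $H$ by Ma, Xie and Yu \cite{MXY16}, and to the way that result is applied in \cite{HWY1}. Since we do not prescribe the centres, there is a short direct proof.

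\begin{lem}\label{bull}
Let $A$ be a $5$-cut of $G$, let $s\in A$, and let $u_1,u_2$ be distinct neighbours of $s$ in a component $F$ of $G-A$. Then $G[V(F)\cup A]$ contains a bull with tip $s$ and feet $A-\{s\}$ that uses the edges $su_1$ and $su_2$.
\end{lem}

\pf Let $B=A-\{s\}=\{t_1,t_2,t_3,t_4\}$. We work in the $(4,B)$-connected graph $G[V(F)\cup B]$. Take a 4-fan $L_1,\ldots,L_4$ from $u_1$ to $B$, with $L_i$ ending at $t_i$, and let $L$ be its union.

Suppose that $u_2$ lies on $L$, say on $L_1$. Then $L_1$ is a 2-fan from $u_2$ to $V(L_2\cup L_3\cup L_4)\cup\{t_1\}$. By Lemma~\ref{perfect} there is a 3-fan from $u_2$ to this set with ends $u_1,t_1,r$, where we may assume $r\in V(L_2-u_1)$. Continue the path ending at $r$ along $L_2$ to $t_2$. Together with $L_3$, $L_4$ and $u_1su_2$, these paths form a bull with centres $u_1,u_2$. So we may assume that
\begin{itemize}
\item [(1)] no 4-fan from $u_1$ to $B$ contains $u_2$.
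\end{itemize}

Take a 4-fan $M_1,\ldots,M_4$ from $u_2$ to $V(L)$, with union $M$. No two of its ends lie on the same $L_i$, since otherwise $L_i$ could be rerouted through $u_2$. Hence we may assume that $M_i$ ends at a vertex $p_i$ of $L_i-u_1$. Let $K_i=\bigcup_{j\ne i}(L_j\cup M_j)$. We claim that
\begin{itemize}
\item [(2)] for some $i$ and some $y\in V(F)-V(K_i)$, there is a 3-fan from $y$ to $V(K_i)\cup\{t_i\}$ with ends $u_1,u_2,t_i$.
\end{itemize}
If $p_i\ne t_i$ for some $i$, take $y=p_i$. Otherwise $L$ and $M$ meet only in $B$. As $F$ is connected, it contains a path $P$ from a vertex $y$ of some $L_i$ to a vertex $y'$ of some $M_j$, with no internal vertex in $L\cup M$. If $i$ and $j$ can be chosen distinct, replace $L_i$ by the path that follows $L_i$ to $y$, then $P$, then $M_j$ to $u_2$, and then $M_i$. This contradicts (1). So $i=j$, $y\ne u_1$ and $y'\ne u_2$, and $L_i\cup P\cup M_i$ contains the required fan. This proves (2).

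By (2) and Lemma~\ref{perfect}, there is a 4-fan from $y$ to $V(K_i)\cup\{t_i\}$ with ends $u_1,u_2,t_i,r$. The vertex $r$ lies in the connected graph $(L_j\cup M_j)-\{u_1,u_2\}$ for some $j\ne i$, so we can continue the path ending at $r$ within this graph to $t_j$. For each of the two indices $k\notin\{i,j\}$, continue $M_k$ along $L_k$ to $t_k$. Adding $u_1su_2$, we obtain a bull with centres $y,u_2$. \qed

\medskip

We now give three configurations that force a good $TK_5$.

\begin{lem}\label{k4}
If $H$ contains a $K_4^-$ whose two vertices of degree $2$ are adjacent in $H$ or both belong to $N$, then $G$ has a good $TK_5$.
\end{lem}

\pf Since $H$ is 4-connected, it has a 4-fan from a fifth vertex to the vertices of the $K_4^-$. The missing edge is supplied by an edge of $H$ or by a path of length 2 through $a$. \qed

\begin{lem}\label{pair}
If two adjacent vertices of degree $4$ in $H$ have two common neighbours in $H$, then $G$ has a good $TK_5$.
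\end{lem}

\pf Let the vertices be $b_1,b_2$, with $N_H(b_1)=\{b_2,s,t,p\}$ and $N_H(b_2)=\{b_1,s,t,q\}$. Both belong to $N$. By Lemma~\ref{k4} we may assume that $st\notin E(H)$ and $s\notin N$. Then $H\ne K_5$, so $p\ne q$ by 4-connectivity. Let $A=\{a,s,t,p,q\}$ and $O=V(G)-A-\{b_1,b_2\}$. As $s$ has degree at least 5, $O$ is nonempty. Thus $A$ is a 5-cut.

The triangle $sb_1b_2s$ extends to a bull with tip $s$ in two ways: by the edges $b_1p,b_1t,b_2q,b_2a$, and by the edges $b_1p,b_1a,b_2q,b_2t$. The two pairings differ. By Lemma~\ref{bull} and $(*)$, we may therefore assume that $s$ has at most one neighbour in each component of $G[O]$. The same applies to $t$.

If $G[O]$ has two components, take a path from $s$ to $t$ through one, and a fan from a vertex $y$ to $s,t,p,q$ through the other. With the edges $pb_1$, $qb_2$ and the $K_4^-$ on $\{b_1,b_2,s,t\}$, these form a good $TK_5$.

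So assume that $G[O]$ is connected. Then $s$ is adjacent to both $p$ and $q$, and $t$ is adjacent to at least two of $p,q,a$. By symmetry, let $tp\in E(G)$. Use the path $spt$, a fan from a vertex $y\in O$ to $s,t,a,q$, and the edges $ab_1$, $qb_2$. Again we obtain a $TK_5$ with branch vertices $b_1,b_2,s,t,y$. \qed

\begin{lem}\label{square}
Let $A=\{a,a_1,a_2,a_3,a_4\}$ be a $5$-cut of $G$. Suppose that $G-A$ has a cycle $b_1b_2b_3b_4b_1$ with $N_G(b_i)=\{b_{i-1},b_{i+1},a_i,a_{i+1},a\}$ for all $i$, indices modulo $4$. Then $G$ has a good $TK_5$.
\end{lem}

\pf Let $O=V(G)-A-\{b_1,b_2,b_3,b_4\}$. The triangle $a_2b_1b_2a_2$ extends to a bull with tip $a_2$ by the paths $b_1a_1$, $b_1a$, $b_2a_3$, $b_2b_3a_4$, and also by the paths $b_1a_1$, $b_1b_4a_4$, $b_2a_3$, $b_2a$. The two pairings differ. By Lemma~\ref{bull} and $(*)$, we may assume that $a_2$ has at most one neighbour in each component of $G[O]$.

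Since $a_2$ has degree at least 5, either it has a neighbour in $A$ or $G[O]$ is disconnected. In both cases there are a component $F$ of $G[O]$ and a path $P$ from $a_2$ to some $t\in A-\{a_2\}$ with all internal vertices in $O-V(F)$. By the symmetry exchanging $a_1$ and $a_3$, we may assume $t\ne a_1$. Then $tb_3\in E(G)$, and we can write $\{a,a_3,a_4\}-\{t\}=\{t_2,t_3\}$ with $t_2b_2,t_3b_3\in E(G)$.

Take a fan through $F$ from a vertex $y$ to $a_2,a_1,t_2,t_3$, and add the edges $a_1b_1$, $t_2b_2$, $t_3b_3$. Together with $P\cup tb_3$, the edges $a_2b_1,a_2b_2$ and the cycle $b_1b_2b_3b_4b_1$, this is a $TK_5$ with branch vertices $a_2,b_1,b_2,b_3,y$. \qed

\section{Wheels in plane graphs}

Let $J$ be a 4-connected plane graph. We use the standard facts that its faces are bounded by induced cycles and that each of its triangles bounds a face. For $x\in V(J)$, let $C_x$ be the cycle bounding the face of $J-x$ that contains $x$. Since $J-x$ is 3-connected, $C_x$ is induced. Its vertices are the vertices other than $x$ that share a face with $x$.

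The following lemma plays the role of Corollary 2.11 in \cite{KMY15}; see also \cite{AK10}. It does not require $K_4^-$ to be excluded.

\begin{lem}\label{wheel}
Let $x,y$ be vertices of a $4$-connected plane graph $J$ that do not share a face. Suppose that every $Y\subseteq V(J)$ with $|Y|\ge 2$, $|N_J(Y)|\le 4$ and $y\notin Y\cup N_J(Y)$ has the following property: $x\in Y$, and no face incident with $x$ is incident with two vertices of $N_J(Y)$. Then $J$ has a $3$-fan from $y$ to $V(C_x)$ whose ends are neighbours of $x$.
\end{lem}

\pf Let $C=C_x$, $X=N_J(x)$ and $U=V(C)-X$. Suppose that there is no such fan. By Menger's theorem, some set $S\subseteq V(J)-(U\cup\{x,y\})$ with $|S|\le 2$ meets every path from $y$ to $X$ in $J-(U\cup\{x\})$. Let $Q$ be the vertex set of the component of $J-(V(C)\cup S)$ containing $y$, and let $U_0=N_J(Q)-S$. Then $U_0\subseteq U$, and $|U_0|\ge 2$ by 4-connectivity.

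Choose a tree $T$ in $J$ whose set of leaves is $U_0$, which has at least one other vertex, and whose other vertices lie in $Q$. The vertices of $U_0$ divide $C$ into arcs. The tree divides the side of $C$ not containing $x$ into regions, one for each arc. For an arc $\alpha$ with ends $u,u'$, let $W_\alpha$ be the set of vertices that are internal to $\alpha$ or lie in its open region. Put $S_\alpha=S\cap W_\alpha$ and $Y_\alpha=W_\alpha-(S\cup Q)$. The sets $W_\alpha$ are pairwise disjoint and cover $X$. No vertex of $Y_\alpha$ has a neighbour in $Q$, so
$$N_J(Y_\alpha)\subseteq S_\alpha\cup\{x,u,u'\}.$$

We claim that if $|S_\alpha|\le 1$, then $\alpha$ contains at most $|S_\alpha|$ vertices of $X$. This is clear if $Y_\alpha\cap X=\emptyset$, so let $p\in Y_\alpha\cap X$. As $x\notin Y_\alpha$, the hypothesis gives $Y_\alpha=\{p\}$. Since $p$ has degree at least 4, we have $|S_\alpha|=1$ and $pu,pu'\in E(J)$. Now $\alpha=upu'$ because $C$ is induced, and the claim follows.

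Since $|X|\ge 4$, some arc $\alpha$ has $|S_\alpha|=2$. By the claim, no other arc meets $X$. Hence the ends $u,u'$ of $\alpha$ lie on a common face incident with $x$. Let $Y=Y_\alpha\cup\{x\}$. Then $|Y|\ge 3$ and $y\notin Y\cup N_J(Y)$. Also $N_J(Y)\subseteq S\cup\{u,u'\}$, with equality by 4-connectivity. This contradicts the hypothesis. \qed

\section{Apex separations}

Call $I\subseteq V(H)$ a {\it patch} if $|I|\ge 2$, $|N_H(I)|=4$, $V(H)\ne I\cup N_H(I)$, and $(D,N_H(I))$ is planar, where $D$ is the subgraph of $H$ formed by the edges with an end in $I$. In Theorem~\ref{main}, the set $V(G_2)-V(G_1)$ is a patch. So that theorem follows from the next result.

\begin{prop}\label{patch}
If $G$ is nonplanar and $H$ has a patch, then $G$ has a good $TK_5$.
\end{prop}

\pf Suppose that $G$ has no good $TK_5$, and let $I$ be a patch of minimum size. Draw the corresponding graph $D$ in a closed disc with the vertices of $B=N_H(I)$ on the boundary, in the order $a_1,a_2,a_3,a_4$. We call these vertices {\it terminals} and read their indices modulo 4. They are pairwise nonadjacent in $D$. Write $d(v)$ for the degree of $v$ in $D$; for $v\in I$ this is also its degree in $H$.

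Let $O=V(H)-(I\cup B)$. Since $B\cup\{a\}$ is a 5-cut of $G$, every component of $H[O]$ meets $N$ and is adjacent to all four terminals.

\begin{itemize}
\item [(1)] If $Y$ is a proper subset of $I$ and $|Y|\ge 2$, then $|N_H(Y)|\ge 5$.
\end{itemize}
Otherwise $|N_H(Y)|=4$, and $H$ has four disjoint paths from $N_H(Y)$ to $B$. Each contains exactly one vertex of each of these two sets, so the paths avoid $Y$ and lie in $D$. Contracting them shows that $Y$ is a smaller patch.

\begin{itemize}
\item [(2)] $H[I]$ is connected and $D$ is 2-connected.
\end{itemize}
By planarity, two disjoint connected subgraphs of $H[I]$ have at most two common neighbours in $B$. Each component of $H[I]$ is adjacent to all terminals, so there is only one. If $|I|=2$, then each vertex of $I$ is adjacent to at least three terminals, hence to exactly three, and Lemma~\ref{pair} applies. So $|I|\ge 3$.

If a terminal had only one neighbour $v$ in $I$, then $I-\{v\}$ would contradict (1). Hence each terminal has degree at least 2 in $D$. For $v\in I$, each component of $H[I]-v$ is adjacent to at least three terminals, so $D-v$ is connected. Clearly $D-a_i$ is connected as well. This proves (2).

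\medskip

Let $Z$ be the outer cycle of $D$. It contains all terminals. The {\it segment} $Z_i$ is the nonempty set of vertices of $Z$ strictly between $a_i$ and $a_{i+1}$. The vertices of $D$ not on $Z$ are {\it deep}. Let $D^+$ be obtained from $D$ by adding, outside the disc, the cycle $a_1a_2a_3a_4a_1$ and a vertex $y^*$ adjacent to the four terminals.

\begin{itemize}
\item [(3)] $D^+$ is 4-connected, and no inner face of $D$ is incident with two terminals.
\end{itemize}
Let $S\subseteq V(D^+)$ with $|S|\le 3$. No component of $D^+-S$ lies within $I$. The wheel on $B\cup\{y^*\}$ stays connected when $S$ is deleted, unless $S=\{y^*,a_i,a_{i+2}\}$. In that case $H[I]$ joins the other two terminals. So $D^+$ is 4-connected.

An inner face of $D$ is a face of $D^+$, so it is bounded by an induced cycle of $D^+$. Hence it is not incident with both $a_i$ and $a_{i+1}$. If it were incident with $a_i$ and $a_{i+2}$, then $\{a_i,a_{i+2},y^*\}$ would be a 3-cut of $D^+$. This proves (3).

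\medskip

For a deep vertex $x$, the cycle $C_x$ of $D^+$ lies in $D$.

\begin{itemize}
\item [(4)] No deep vertex belongs to $N$. In particular, deep vertices have degree at least 5.
\end{itemize}
Suppose that $x\in N$ is deep. We apply Lemma~\ref{wheel} to $D^+$, $x$ and $y^*$. A set $Y$ as in that lemma lies in $I$, so $Y=I$ by (1), and it has the required property by (3). From each path of the resulting fan, keep the part that starts at its last terminal. We obtain three disjoint paths in $D$ from terminals to neighbours $p_1,p_2,p_3$ of $x$, each meeting $C_x$ only in its last vertex. Take a fan through $O$ from a vertex $y\in O$ to these three terminals and $a$. Adding $C_x$ and the edges $xa,xp_1,xp_2,xp_3$ gives a good $TK_5$ with branch vertices $x,y,p_1,p_2,p_3$. This proves (4).

\medskip

Let $|f|$ denote the length of a face $f$. An inner face of $D$ is {\it big} if $|f|\ge 4$. A deep vertex is {\it special} if it has degree 5 and is incident with exactly one big face. We consider three types of configuration. Each consists of a set $K$ of deep vertices, a cycle $R$, and a set $U\subseteq V(R)\cap I$ with $|U|\le 1$.

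\medskip

{\it Type} 0. A deep vertex $w$ is incident with no big face. Let $K=\{w\}$, $R=C_w$ and $U=\emptyset$.

{\it Type} 1. A special vertex $w$ lies on a face of length 4, and the vertex $u$ opposite $w$ on this face is in $I$. Let $K=\{w\}$, $R=C_w$ and $U=\{u\}$.

{\it Type} 2. A face $f$ is bounded by $v_1v_2v_3v_4uv_1$, where $v_1,\ldots,v_4$ are special and $u$ is deep. Put $v_0=v_5=u$. For $1\le i\le 4$, let the neighbours of $v_i$ be $v_{i-1},c_{i-1},d_i,c_i,v_{i+1}$ in cyclic order. Let $K=\{v_1,v_2,v_3,v_4\}$, $U=\{u\}$ and
$$R=u\,c_0d_1c_1d_2c_2d_3c_3d_4c_4\,u.$$
This is a cycle avoiding $K$. Indeed, by (3) the boundary of $f$ is induced, and any vertex off $f$ with two neighbours on $f$ forms a facial triangle with them.

\medskip

In each type, $K$ is the set of vertices inside $R$, and by (4) the edges of $G$ incident with $K$ are exactly the edges drawn inside $R$. Let $X=V(R)-U$, with the cyclic order given by $R$.

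\begin{itemize}
\item [(5)] In each type, $G-(K\cup U)$ has no cross on $X$, and $G-U$ is planar. Hence type 0 does not occur.
\end{itemize}
Let $T$ be a set of four vertices of $X$. We first find $w\in K$ and four disjoint paths from $T$ to neighbours of $w$ that lie in the closed disc bounded by $R$, avoid $w$, and meet $C_w$ only in their last vertices. In types 0 and 1 the trivial paths will do.

In type 2 we may assume by symmetry that $T$ has at least two vertices in $\{c_0,d_1,c_1,d_2\}$. Let $\Pi$ be the path $d_2c_2d_3c_3d_4c_4$. Then $T$ has at most three vertices on $\Pi$, and if it has three then $d_2$ is one of them.

Suppose first that $T$ does not consist of $c_1$ and three vertices of $\Pi$. Take $w=v_1$, so that $C_w=uc_0d_1c_1v_2v_3v_4u$. The vertices of $T$ in $\{c_0,d_1,c_1\}$ get trivial paths. The last vertex of $T$ on $\Pi$ goes along $\Pi$ to $c_4$ and then to $u$. The preceding one, if there is one, goes to $v_2$: directly if it is $d_2$, and otherwise back along $\Pi$ through $c_2$. If there is a third, it is $d_2$, and it goes to $c_1$.

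It remains to consider $T=\{c_1,d_2,p,q\}$, where $p$ precedes $q$ on $\Pi-d_2$. If $p\in\{c_2,d_3\}$, take $w=v_2$. Use trivial paths at $c_1,d_2$, send $p$ to $c_2$ along $\Pi$, and send $q$ to $v_3$, directly if $q=d_3$ and otherwise back along $\Pi$ through $c_3$. If $p\notin\{c_2,d_3\}$, take $w=v_4$. Use trivial paths at $p,q$, and the paths $d_2c_2v_3$ and $c_1d_1c_0u$.

By planarity, the four paths respect the cyclic orders of $R$ and $C_w$. So a cross on $X$ in $G-(K\cup U)$ with set of ends $T$, together with these paths, $C_w$ and four edges at $w$, would be a good $TK_5$. Thus there is no such cross.

The graph $G-(K\cup U)$ is $(4,X)$-connected, since $G$ is 5-connected and $N_G(K)\subseteq X\cup U$. By Lemma~\ref{cross}, it can be drawn in a disc with $X$ on the boundary in order. Adding $K$ outside this disc gives a plane drawing of $G-U$. This proves (5).

\begin{itemize}
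\item [(6)] Type 2 does not occur. In type 1, $u$ lies in a segment, say $Z_1$, and one of the following holds:
\begin{itemize}
\item [(a)] $N\cap I\subseteq Z_j\cup\{u\}$ for some $j$;
\item [(b)] every vertex of $(N\cap I)-Z_1$ shares an inner face of $D$ with $u$.
\end{itemize}
\end{itemize}
Consider a configuration of type 1 or 2. There are four disjoint paths from $X$ to $B$ in $D-(K\cup U)$. Otherwise a set $S$ of at most three vertices separates $X$ from $B$ in this graph. Then $K$ and the vertices reachable from $X-S$ in $D-(K\cup U\cup S)$ form a set $Y\subseteq I-\{u\}$ with $|Y|\ge 3$ and $N_H(Y)\subseteq S\cup\{u\}$, contrary to (1).

Choose these paths to have only their first vertices in $X$. They respect the cyclic orders of $X$ and $B$, so they would extend a cross on $B$ in $H-I$ to a cross on $X$. By (5), $H-I$ has no cross on $B$. Since $H-I$ is $(4,B)$-connected, Lemma~\ref{cross} extends the drawing of $D$ to a plane drawing of $H$, with $H-I$ outside the disc. A component of $H[O]$ is adjacent to all terminals, so each face of $H$ outside $Z$ is incident with at most one segment.

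The graph $H-u$ is 3-connected, so by Whitney's theorem it has the same facial cycles in all plane drawings. Since $G-u$ is planar, some face $f$ of $H-u$ in our drawing is incident with all of $N-\{u\}$. In particular, $f$ is incident with a vertex of $O$.

Suppose that $u$ is deep. The face of $H-u$ containing $u$ is bounded by $C_u\subseteq D$, so it is not $f$. Thus $f$ is a face of $H$, and $u\notin N$ by (4). Then $G$ is planar, a contradiction. So the configuration has type 1, and we may assume $u\in Z_1$. If $f$ is a face of $H$, then it lies outside $Z$ and (a) holds. Otherwise every vertex of $N-\{u\}$ shares a face of $H$ with $u$, and (b) holds. This proves (6).

\medskip

We now use discharging. Let each big face pay $1$ to each special vertex on it and $1/2$ to each other deep vertex on it. For a big face $f$, let $\rho(f)$ be $2|f|-6$ minus the total paid by $f$. If $z(f)$ is the number of vertices of $Z$ on $f$, then
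\begin{equation}\label{rho}
\rho(f)\ge |f|+z(f)-6. \tag{$\dagger$}
\end{equation}
Define
$$\Delta=\sum_{t\in B}(d(t)-2)+\sum_{v\in V(Z)-B}(d(v)-4)+\sum_{f\ {\rm big}}\rho(f).$$

\begin{itemize}
\item [(7)] Every term in $\Delta$ is nonnegative, and $\Delta\le 2$.
\end{itemize}
The vertex terms are nonnegative by (2) and the 4-connectivity of $H$. If $|f|\ge 6$, then $\rho(f)\ge 0$ by \eqref{rho}. A face of length 5 pays more than 4 only in a configuration of type 2. On a face of length 4, the vertex opposite a special vertex is not deep, by (6). So each pair of opposite vertices receives at most 1 from that face. Hence $\rho(f)\ge 0$ in all cases.

Euler's formula for $D$ gives
$$\sum_{v\ {\rm deep}}(6-d(v))+\sum_{v\in V(Z)}(4-d(v))-\sum_{f\ {\rm big}}(2|f|-6)=6.$$
By (4) and the absence of type 0, each deep vertex $v$ receives at least $6-d(v)$. Therefore
$$6\le \sum_{v\in V(Z)}(4-d(v))-\sum_{f\ {\rm big}}\rho(f)=8-\Delta,$$
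which proves (7).

\medskip

Call a terminal {\it plain} if it has degree 2 and its inner face is a triangle. A terminal that is not plain contributes at least 1 to $\Delta$, either through its degree or, by \eqref{rho}, through its inner face. By (3), different terminals contribute through different terms. A segment vertex of degree at least 5 also contributes at least 1, and every other segment vertex belongs to $N$.

\begin{itemize}
\item [(8)] Type 1 does not occur.
\end{itemize}
Suppose that it does, with $u\in Z_1$.

Assume that (a) of (6) holds. Every segment other than $Z_1$ and $Z_j$ avoids $N$ and so contributes at least 1. By (7), $j\ne 1$ and the two remaining segments account for all of $\Delta$. Hence all terminals are plain, $\rho(f)=0$ for every big face $f$, and all vertices of $Z_1$ have degree 4. Then $Z_1\subseteq N$, so $Z_1=\{u\}$. The triangles at $a_1$ and $a_2$ now show that all four neighbours of $u$ lie on $Z$. So the face of length 4 containing $w$ and $u$ has three vertices on $Z$, and \eqref{rho} gives a contradiction.

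Assume that (b) holds. If a vertex $v$ in another segment shares an inner face with $u$, then a curve through $u$, this face and $v$ divides the disc into two parts. For each part, the set of vertices of $I-\{u,v\}$ in it has its neighbours among $u$, $v$ and the terminals in that part. If $v\in Z_3$, then each of these two sets has at most one vertex by (1), so $|I|\le 4$. This is impossible, as $I$ contains the four segments and $w$. Thus no vertex of $Z_3$ shares an inner face with $u$. By (b), $Z_3$ avoids $N$ and contributes at least 1.

Suppose that $a_2,a_3$ are plain and all vertices of $Z_2$ have degree 4. By (b), every $v\in Z_2$ shares an inner face with $u$. The part containing $a_2$ then has no vertex of $I-\{u,v\}$, since $H$ is 4-connected. So $u$ and $v$ are the two neighbours of $a_2$ on $Z$. It follows that $Z_2=\{v\}$, and that the neighbours of $v$ in cyclic order are $a_2,u,v',a_3$ for some $v'\in Z_3$. But then $u$ and $v'$ share an inner face, a contradiction.

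Hence $Z_2\cup\{a_2,a_3\}$ contributes at least 1. By symmetry, so does $Z_4\cup\{a_4,a_1\}$. Together with $Z_3$ this gives $\Delta\ge 3$, which proves (8).

\begin{itemize}
\item [(9)] If a big face $f$ has $m\ge 2$ segment vertices, then $\rho(f)\ge m/2$.
\end{itemize}
If $|f|\ge 5$ or $f$ is incident with a terminal, then \eqref{rho} gives $\rho(f)\ge m-1\ge m/2$. Otherwise $f$ has no special vertex by (8), and $\rho(f)=2-(4-m)/2=m/2$.

\medskip

Finally, we distribute $\Delta$ among the terminals. First we assign certain terminals of degree 2 to big faces. If the inner face of such a terminal is big, we assign it to that face. If the terminal is plain and its neighbours $b,b'$ both have degree 4, we assign it to the other face containing the edge $bb'$. This is an inner face, and it is big by Lemma~\ref{pair}. In both cases the face contains both neighbours of the terminal.

Now each terminal $t$ takes $d(t)-2$. Each segment vertex $v$ gives $(d(v)-4)/2$ to each terminal next to it on $Z$. Each big face $f$ divides $\rho(f)$ equally among the terminals assigned to it, if there are any. The total distributed is at most $\Delta$.

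\begin{itemize}
\item [(10)] Every assigned terminal receives more than $1/2$.
\end{itemize}
Suppose that $k$ terminals are assigned to $f$. Then $f$ meets at least $\min\{k+1,4\}$ segments. If $k\le 3$, the claim follows from (9). If $k=4$ and $|f|\ge 5$, then $\rho(f)\ge 3$ by \eqref{rho}. If $k=4=|f|$, then $f$ has exactly one vertex $b_i$ in each $Z_i$, and $b_i$ is adjacent to $a_i$ and $a_{i+1}$. No terminal lies on $f$, so all terminals are plain and each $b_i$ has degree 4. Then Lemma~\ref{square} gives a good $TK_5$. This proves (10).

\medskip

A terminal that is not assigned either has degree at least 3, or is plain and has a neighbour of degree at least 5. So every terminal receives at least $1/2$. By (7), each receives exactly $1/2$ and all of $\Delta$ is distributed. It follows that no terminal is assigned, so $\rho(f)=0$ for every big face $f$. It also follows that every terminal is plain with neighbours of degrees 4 and 5, and that every segment vertex of degree 5 is next to two terminals on $Z$.

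We may therefore assume that $Z_1=\{v\}$ with $d(v)=5$. The neighbours of $v$ in cyclic order are $a_1,b,c,b',a_2$, where $b\in Z_4$ and $b'\in Z_2$ have degree 4. Each of the two faces containing the edge $vc$ has at least two segment vertices, so by (9) both are triangles. Thus $H$ has a $K_4^-$ on $\{v,c,b,b'\}$ whose vertices $b,b'$ of degree 2 belong to $N$. Lemma~\ref{k4} gives a good $TK_5$, a contradiction. \qed

\section{Apex graphs}

{\sl Proof of Theorem~\ref{apex}}. Fix a plane drawing of $H$. Since $H$ is 4-connected and planar, it has at least six vertices. If it has exactly six, then it is the octahedron and Lemma~\ref{pair} applies. So assume $|V(H)|\ge 7$.

Suppose that $H$ has a 4-cut $B$. Let $F$ be a smallest component of $H-B$, and let $I=V(H)-(B\cup V(F))$. Then $|I|\ge 2$ and $N_H(I)=B$. As $F$ is connected and adjacent to every vertex of $B$, the set $B$ lies on one face of $H-V(F)$. So $I$ is a patch, and Proposition~\ref{patch} applies.

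We may therefore assume that $H$ is 5-connected. We claim that some two vertices of $N$ do not share a face. Suppose otherwise. Since $|N|\ge 5$ and $H$ is planar, there are nonadjacent $x,y\in N$. They lie on a face $f$. As $G$ is nonplanar, some $z\in N$ is not on $f$, and $z$ shares a face with each of $x$ and $y$. Then there is a simple closed curve that passes through $f$ from $x$ to $y$ and meets $H$ only within $\{x,y,z\}$. It separates the internal vertices of the two paths from $x$ to $y$ on the boundary of $f$. This contradicts the connectivity of $H$.

Let $x,y\in N$ share no face. The hypothesis of Lemma~\ref{wheel} holds vacuously for $H$, so there is a 3-fan from $y$ to $V(C_x)$ whose ends $p_1,p_2,p_3$ are adjacent to $x$. This fan, the cycle $C_x$, the edges $xp_1,xp_2,xp_3$ and the path $xay$ form a good $TK_5$. \qed

\section{5-Separations containing a triangle}

We follow the outline of Section 5 of \cite{HWY1}, using Lemma~\ref{bull} and Theorem~\ref{main}.

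\medskip

{\sl Proof of Theorem~\ref{triangle}}. Write $A=\{a,a_1,a_2,a_3,a_4\}$ and $B=A-\{a\}$. The graph $G$ is nonplanar: contracting two components of $G-A$, one of them together with $a_3$, gives a $K_5$ minor with $a,a_1,a_2$. Suppose that $(i)$ fails, and let $u_1,u_2$ be as in $(ii)$. By symmetry, we may assume that $u_1$ lies in a component $F$ of $G-A$ contained in $G_2$.

\medskip

{\it Case} 1. $u_2\notin V(F)$.

If $u_2\notin A$, let $y=u_2$. Otherwise assume $u_2=a_3$, and let $y$ be any vertex of $G-A$ outside $F$. Take 4-fans from $u_1$ and from $y$ to $B$ through their respective components of $G-A$. Use both fans to reach $a_1$ and $a_2$, and join $u_1$ to $y$ through $a_4$. Join $y$ to $a$ by the edge $au_2$, preceded by the path from $y$ to $a_3$ when $u_2=a_3$. With the edge $au_1$ and the triangle $aa_1a_2a$, we get the required $TK_5$, with branch vertices $a,a_1,a_2,u_1,y$.

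\medskip

{\it Case} 2. $u_2\in V(F)$.

By Lemma~\ref{bull}, $G[V(F)\cup A]$ contains a bull with tip $a$ and feet $B$ that uses $au_1$ and $au_2$. Let $y,z$ be its centres. After exchanging $a_3$ and $a_4$ if necessary, we may assume that its pairing is not $\{\{a_1,a_3\},\{a_2,a_4\}\}$. Then each of $y,z$ has one foot in $\{a_1,a_3\}$ and one in $\{a_2,a_4\}$.

The graph $G_1-a$ is $(4,B)$-connected. Since $(i)$ fails, Theorem~\ref{main}, with the two sides exchanged, shows that $(G_1-a,B)$ is not planar. By Lemma~\ref{cross}, $G_1-a$ has disjoint paths from $a_3$ to $a_1$ and from $a_4$ to $a_2$. These paths, the bull and the triangle $aa_1a_2a$ form the required $TK_5$, with branch vertices $a,a_1,a_2,y,z$. \qed

\end{document}
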